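\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}

\begin{document}

\begin{center}
{\bf A SHORT PROOF OF THE PACH--S\'ANDOR THEOREM\\ ON MULTIPLICATIVE BASES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Pach and S\'andor determined, up to an absolute constant factor, the second term in the size of the smallest multiplicative basis of order $h$ for $\{1,2,\dots,n\}$. We give a short proof of their theorem, valid in the same range of $h$ and with a smaller constant in the upper bound. The same two lemmas also give their theorem on sets in which no element divides the product of $h$ others.
\end{abstract}

\section{Introduction}

We write $[n]=\{1,2,\dots,n\}$, and $h\ge 2$ and $n\ge 3$ always denote integers. A set $B\subseteq\mathbb{Z}^+$ is a multiplicative basis of order $h$ for $[n]$ if each $a\in[n]$ has the form $b_1\cdots b_h$ with $b_1,\dots,b_h\in B$. The minimum size of such a basis is denoted by $G_h(n)$. No prime up to $n$ can be left out of a basis, so the quantity of interest is $G_h(n)-\pi(n)$. The work of Chan \cite{chan} shows that it is $O(h^2n^{2/(h+1)}/\log^2n)$. Pach and S\'andor \cite[Theorem 1]{ps} found the correct dependence on $h$: they proved the following theorem with $150.4$ in place of $79$. Our main purpose is to give a simpler proof of it.

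\begin{theorem}\label{basis}
If $2\le h\le\sqrt{\frac{\log n}{12\log\log n}}$, then
$$\pi(n)+0.5h\frac{n^{2/(h+1)}}{\log^2n}\le G_h(n)\le\pi(n)+79h\frac{n^{2/(h+1)}}{\log^2n}.$$
\end{theorem}

\noindent
(The condition $h\ge2$ is a standing assumption in \cite{ps} as well. It is needed, as $G_1(n)=n$.)

Small bases are tied to a divisibility problem of Erd\H os. A set has property $\mathcal P_h$ if it does not contain distinct elements $a,a_1,\dots,a_h$ with $a\mid a_1\cdots a_h$. Let $F_h(n)$ be the maximum size of a subset of $[n]$ with this property. The order of $F_h(n)-\pi(n)$ was found by Erd\H os \cite{erdos} for $h=2$, by Chan, Gy\H ori and S\'ark\"ozy \cite{cgs} for $h=3$, and by Chan \cite{chan} for each fixed $h$. For the variant of the case $h=2$ in which $a_1=a_2$ is allowed, Chojecki \cite{choj} recently showed that the second term is $(27/2+o(1))n^{2/3}/\log^2n$. Bounds with constants independent of $h$ are again due to Pach and S\'andor \cite[Theorem 7]{ps}, who proved the next theorem with $379.2$ in place of $219$.

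\begin{theorem}\label{divis}
If $2\le h\le\sqrt{\frac{\log n}{12\log\log n}}$, then
$$\pi(n)+0.2\frac{n^{2/(h+1)}}{\log^2n}\le F_h(n)\le\pi(n)+219\frac{n^{2/(h+1)}}{\log^2n}.$$
\end{theorem}

The lower bounds are short already in \cite{ps}, and we include essentially the same arguments for completeness. The work lies in the upper bounds. As in \cite{erdos} and \cite{ps}, our basis consists of primes, small integers and some products of two primes. From \cite{ps} we also take three devices: adding a factor to the smallest of $h$ partial products, setting aside pairs with $p$ small and $pq^h\le n$, and applying the pigeonhole principle to blocks of primes. The proof is shortened in two places.

First, the greedy algorithm of \cite{ps} leaves $h+1$ large primes together with a cofactor, and a chain of estimates is needed to absorb the cofactor. We take a minimal counterexample for the whole basis instead. Then one greedy step is enough and no cofactor appears (Lemma~\ref{split}).

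Second, the products of two primes in \cite{ps} come from four special families and from a separate partition of the primes at each of about $\log_2h$ scales, with different constructions for $h\le13$ and $h\ge14$. We use one special family and $h$ equal blocks of consecutive primes, for every $h$. The analysis over the scales is replaced by the inequality $(h+1)^h\le e^hh!$ (Lemma~\ref{pairs}).

For Theorem~\ref{divis} we use divisors belonging to only one element of the set. This idea goes back to Erd\H os \cite{erdos}, and we borrow the word ``private'' for them from \cite{choj}. We split integers into coprime prime powers as in \cite{clp}, and we count pairs of large factors as in \cite{ps}, but with one weighted sum in place of a count at each scale.

Section 2 contains the two lemmas and the proofs of both theorems, and Section 3 lists two questions. The results of \cite{ps} on infinite sets are not considered here.

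\section{Finite case}

Apart from Bertrand's postulate, we need only the following facts about primes, which are due to Rosser and Schoenfeld \cite{rs}.

\begin{lemma}\label{primes}
The inequality $\pi(x)>x/\log x$ holds for $x\ge17$, and $\pi(x)\le1.26x/\log x$ holds for $x>1$.
\end{lemma}

Fix $h$ and $n$ as in the theorems, and put
$$L=\log n,\quad s=\frac{n^{1/(h+1)}}{L},\quad z=n^{1/(h+2)},\quad M=2(h+1)s,\quad d=\lceil4es\rceil.$$
The hypothesis says that $L\ge12h^2\log L$, that is,
\begin{equation}\label{hyp}
L^{12h^2}\le n.
\end{equation}
In particular $L\ge48\log\log3>e$, and so $L>12h^2$. Since $h+2\le h^2$, we get from \eqref{hyp} that $z\ge L^{12}>10^7$ and $s>L^{11}>100h$. The last bound gives $d+1\le11s$. Finally, Lemma~\ref{primes} and $\log z=L/(h+2)$ give
\begin{equation}\label{pi}
\pi(n^{1/(h+1)})>(h+1)s,\qquad\pi(x)\le\frac{2(h+1)x}{L}\quad\text{for }x\ge z.
\end{equation}

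The first of our two lemmas shows that the only obstacle to a factorization is a collection of $h+1$ large factors, no two of which can be merged. Elements of a multiset are counted with multiplicity, and the empty product is $1$.

\begin{lemma}\label{split}
Let $T$ be a finite multiset of positive integers with product at most $n$. Let $B\subseteq\mathbb Z^+$ contain the elements of $T$ and all positive integers up to $s^2$. Suppose that $T$ cannot be partitioned into $h$ possibly empty parts whose products all lie in $B$. Then $T$ has $h+1$ elements greater than $z$, no two of which have their product in $B$.
\end{lemma}

\noindent
{\bf Proof of Lemma \ref{split}}. Replace $T$ by a minimal submultiset having no such partition. Clearly $|T|\ge h+1$. Remove a smallest element $q$ from $T$. By minimality the rest can be partitioned into $h$ parts with products in $B$. Let $b$ be the smallest of these products. Then $qb^h\le n$. Also $qb>s^2$, since otherwise $q$ could be added to that part. Hence $s^{2h}<(qb)^h\le nq^{h-1}$, and so
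$$q>n^{1/(h+1)}L^{-2h/(h-1)}\ge n^{1/(h+1)}L^{-4}\ge z.$$
The last step follows from \eqref{hyp}, because $4(h+1)(h+2)\le12h^2$. As $z^{h+2}=n$, we conclude that $|T|=h+1$. If two elements had their product in $B$, then this pair and the remaining $h-1$ singletons would form a partition of the excluded kind. $\blacksquare$

\medskip
The second lemma will be applied to the positions of these large factors in the sequence of primes.

\begin{lemma}\label{pairs}
There is a set $E$ of at most $36s^2$ pairs of positive integers with the following property. If $r_0\le r_1\le\dots\le r_h$ are positive integers with $r_0r_1\cdots r_h\le M^{h+1}$, then
$$(r_0,r_1)\in E\qquad\text{or}\qquad r_1r_2\cdots r_h\le h!\,d^h.$$
\end{lemma}

\noindent
{\bf Proof of Lemma \ref{pairs}}. Put $y=M/2^h$, so that $M^{h+1}=y(2M)^h$, and let
$$E=\{(i,j)\in(\mathbb Z^+)^2:\ i\le y,\ ij^h\le M^{h+1}\}.$$
For a given $i$ there are at most $2M(y/i)^{1/h}$ values of $j$, so
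$$|E|\le2M\int_0^y(y/u)^{1/h}\,du=\frac{2h}{h-1}My\le4My=\frac{16(h+1)^2}{2^h}s^2\le36s^2.$$
If $r_0\le y$, then $(r_0,r_1)\in E$. If $r_0>y$, then
$$r_1\cdots r_h<(2M)^h=(4s)^h(h+1)^h\le h!\,d^h,$$
because $(h+1)^h/h!=\prod_{t=1}^h(1+1/t)^t\le e^h$. $\blacksquare$

\medskip
\noindent
{\bf Proof of Theorem \ref{basis}}. For the lower bound, let $B$ be a multiplicative basis of order $h$ for $[n]$. Let $V$ be the set of primes up to $n^{1/(h+1)}$ and let $v=|V|$. For each $b\in B$ divisible by at least two distinct primes of $V$, join the two smallest such primes by an edge. Since $B$ contains all primes up to $n$, the resulting graph on $V$ has at most $|B|-\pi(n)$ edges. The product of any $h+1$ distinct vertices is at most $n$, so it is a product of $h$ elements of $B$, and one of these elements yields an edge between two of the vertices. Thus every independent set has size at most $h$.

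Now we count edges in the manner of Tur\'an \cite{turan}. Delete a maximal independent set from the graph, and repeat. After the $j$th deletion at least $v-jh$ vertices remain, and each has a neighbour in the set just deleted. As $v-h\ge hs$ by \eqref{pi}, we obtain
$$|B|-\pi(n)\ge\sum_{j\ge1}\max(v-jh,0)\ge\int_1^{v/h}(v-uh)\,du=\frac{(v-h)^2}{2h}\ge\frac{hs^2}{2}.$$

For the upper bound, let $p_1<p_2<\dots$ be the primes. Cut $p_1,\dots,p_{hd}$ into $h$ blocks of $d$ consecutive primes. Let $B$ consist of
\begin{itemize}
\item[(i)] the primes up to $n$ and the positive integers up to $s^2$;
\item[(ii)] the products $p_ip_j$ with $(i,j)\in E$, where $E$ is given by Lemma~\ref{pairs};
\item[(iii)] the products of two primes, possibly equal, from the same block.
\end{itemize}

Suppose that some $a\in[n]$ is not a product of $h$ elements of $B$. Apply Lemma~\ref{split} to the multiset of prime factors of $a$. It gives primes $z<q_0\le\dots\le q_h$ with product at most $n$, such that $q_iq_j\notin B$ for all $i<j$. Put $r_t=\pi(q_t)$, so that $q_t=p_{r_t}$. By \eqref{pi},
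\begin{equation}\label{ranks}
r_0r_1\cdots r_h\le\left(\frac{2(h+1)}{L}\right)^{h+1}n=M^{h+1}.
\end{equation}
By (ii) we have $(r_0,r_1)\notin E$, so Lemma~\ref{pairs} gives $r_1r_2\cdots r_h\le d\cdot2d\cdots hd$. Hence $r_t\le td$ for some $1\le t\le h$. The $t+1$ primes $q_0,\dots,q_t$ therefore lie in the first $t$ blocks. Two of them share a block, and their product is in $B$ by (iii), a contradiction.

Thus $B$ is a multiplicative basis of order $h$ for $[n]$, and
$$|B|\le\pi(n)+s^2+36s^2+h\binom{d+1}{2}\le\pi(n)+(37+60.5h)s^2\le\pi(n)+79hs^2.\quad\blacksquare$$

\medskip
We turn to the problem of Erd\H os, for which no further lemma is needed.

\medskip
\noindent
{\bf Proof of Theorem \ref{divis}}. For the lower bound, Bertrand's postulate provides a prime $\ell$ with $s/2<\ell\le s$. Note that $\ell>5(h+1)$. By \eqref{pi} we can choose distinct primes $p_{t,u}\le n^{1/(h+1)}$, indexed by $0\le t\le h$ and $u\in\mathbb F_\ell$. Let $A$ consist of the primes up to $n$ that were not chosen, together with the $\ell^2$ products
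$$\prod_{t=0}^hp_{t,\alpha t+\beta}\qquad(\alpha,\beta\in\mathbb F_\ell).$$
Then $A\subseteq[n]$. A prime in $A$ divides no other element of $A$. Each of the products has $h+1$ distinct prime factors and shares at most one of them with any other element, since two lines meet in at most one point. So $A$ has property $\mathcal P_h$, and
$$|A|=\pi(n)-(h+1)\ell+\ell^2\ge\pi(n)+0.8\ell^2\ge\pi(n)+0.2s^2.$$

For the upper bound, let $A\subseteq[n]$ have property $\mathcal P_h$. We may assume that $|A|>h$, so that no element divides a product of $h$ or fewer distinct other elements. Call a divisor of $a\in A$ \emph{private} if it divides no other element of $A$. If $a=b_1\cdots b_h$ with pairwise coprime factors, then some $b_i$ is private. Indeed, otherwise each $b_i$ divides some $a_i\in A\setminus\{a\}$, and $a$ divides the product of the distinct numbers among $a_1,\dots,a_h$.

At most $s^2$ elements of $A$ have a private divisor not exceeding $s^2$. For each prime $p$, at most one element has a private power of $p$, because of any two powers of $p$ one divides the other. Discard all these elements and call the remaining set $A'$. Then $|A|\le\pi(n)+s^2+|A'|$.

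Let $a\in A'$. Let $T$ be the set of the pairwise coprime prime powers in the canonical factorization of $a$, and let $B$ be the set of all positive integers that are not private divisors of $a$. By the last two paragraphs, Lemma~\ref{split} applies. It gives elements $z<q_0<\dots<q_h$ of $T$ such that $q_iq_j$ is a private divisor of $a$ for all $i<j$. Fix such a choice and put $r_t=r_t(a)=\pi^*(q_t)$, where $\pi^*(x)$ counts the prime powers $2,3,4,5,7,\dots$ up to $x$. We say that $a$ \emph{owns} the pairs $(r_i,r_j)$ with $i<j$. Such a pair determines $q_iq_j$, so no pair has two owners.

For $x\ge z>10^7$ we have
$$\pi^*(x)\le\pi(x)+\sqrt x\log_2x\le\frac{1.5x}{\log x}\le\frac{1.5(h+2)x}{L}\le\frac{2(h+1)x}{L},$$
so \eqref{ranks} holds again. At most $36s^2$ elements of $A'$ own a pair from $E$. Let $A''$ consist of the others. For $a\in A''$, Lemma~\ref{pairs} and the inequality of arithmetic and geometric means give
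$$\sum_{t=1}^h\frac{t}{r_t}\ge h\left(\frac{h!}{r_1\cdots r_h}\right)^{1/h}\ge\frac hd.$$

Put $U=(h+1)d$, and give each pair of integers $(i,j)$ with $1\le i<j$ the weight $\max(1/j-1/U,0)$. The total weight of all pairs is at most $\sum_{j=1}^U(1-j/U)<U/2$. An element $a\in A''$ owns $t$ pairs with second entry $r_t$, so its pairs have total weight at least
$$\sum_{t=1}^ht\left(\frac1{r_t}-\frac1U\right)\ge\frac hd-\frac{h(h+1)}{2U}=\frac{h}{2d}.$$
Therefore $|A''|\le Ud/h\le1.5d^2\le182s^2$, and
$$|A|\le\pi(n)+s^2+36s^2+182s^2=\pi(n)+219s^2.\quad\blacksquare$$

\section{Questions}

Pach and S\'andor \cite{ps} ask for asymptotic formulas for $G_h(n)-\pi(n)$ and $F_h(n)-\pi(n)$ when $h$ is fixed. One may also let $h$ grow.

\begin{problem}
Does $(G_h(n)-\pi(n))/(hs^2)$ tend to a limit as $h\to\infty$, with $n$ in the range of Theorem~\ref{basis}?
\end{problem}

\noindent
The full strength of \eqref{hyp} was used only in Lemma~\ref{split}, to exclude minimal counterexamples with more than $h+1$ factors.

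\begin{problem}
How fast may $h$ grow with $n$ if $G_h(n)-\pi(n)$ is to remain of order $hs^2$?
\end{problem}

\end{document}
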